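# Counting normal phylogenetic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the number of normal phylogenetic networks with $n$ labelled leaves is
$$\Big(\frac{12}{e^2}\Big)^{n} n^{2n}\exp\Big(-\Big(\frac{\pi^2}{2}+o(1)\Big)\frac{n}{\log^2 n}\Big).$$
Thus normal networks have the same exponential growth rate as tree-child networks, with a correction much larger than the Airy factor known for that class. We also prove a limit law for the ancestry of leaves in a uniform normal network, and we determine the growth rate of rankable tree-child networks.

## 1. Introduction

A *network* is a finite acyclic digraph without parallel edges whose vertices are of four kinds, according to (in-degree, out-degree): one root $(0,1)$, leaves $(1,0)$ labelled $1,\dots,n$, tree vertices $(1,2)$, and reticulations $(2,1)$. Networks are counted up to label-preserving isomorphism. Edges entering reticulations are *reticulation edges*, and the others are *tree edges*. A network is

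* *tree-child* if every non-leaf vertex has a child that is not a reticulation;
* *normal* if it is tree-child and no directed path joins the two parents of a reticulation [12];
* *temporal* if its vertices can be given times that are constant along reticulation edges and strictly increasing along tree edges.

Let $\mathrm{TC}_n$, $\mathrm{NN}_n$ and $\mathrm{TT}_n$ count the tree-child, normal and temporal tree-child networks with $n$ leaves. Put
$$B_n=(12/e^2)^n n^{2n}.$$

### Previous results

Bienvenu, Lambert and Steel [1] avoided the difficulty of counting such networks by adding a ranking of their events. The networks that admit a ranking are the temporal tree-child networks, and these are all normal.

The unranked tree-child count is now understood. Fuchs, Yu and Zhang [7] proved that
$$\mathrm{TC}_n=\Theta\big(n^{-2/3}e^{\alpha_1(3n)^{1/3}}B_n\big),\tag{1}$$
where $\alpha_1$ is the largest zero of the Airy function. Maciá and Stufler [8] and Pons Viver [10] recently found the constant and further terms.

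Much less is known about normal networks, although they have been proposed as the leading class for phylogenetic inference [3]. To our knowledge, the best results on their total number are those of McDiarmid, Semple and Welsh [9]:
$$\mathrm{NN}_n=n^{2n}e^{O(n)},\qquad \mathrm{NN}_n/\mathrm{TC}_n\to0 .$$
These leave even the exponential growth rate open. Normal networks with $k$ reticulations have been counted asymptotically for fixed $k$ [4, 5], for $k=o(n^{1/3})$ [6] and for $k=o(n^{1/2})$ [13]. However, almost all normal networks have $k\sim n$ [9].

### New results

**Theorem 1.** As $n\to\infty$,
$$\mathrm{NN}_n=B_n\exp\Big(-\Big(\frac{\pi^2}{2}+o(1)\Big)\frac{n}{\log^2 n}\Big).$$

By (1), a uniform tree-child network is therefore normal with probability $\exp(-(\pi^2/2+o(1))\,n/\log^2n)$.

The proof also gives information on typical normal networks. Call a reticulation *popular* if more than a fraction $(\log n)^{-4/3}$ of the tree edges lie below it.

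**Theorem 2.** With probability tending to 1, a uniform normal network with $n$ leaves has at most $3n/(\log n)^{1/3}$ popular reticulations. For each fixed $x\in(0,1)$, the proportion of its leaves that have at most $n^x$ non-popular reticulations among their ancestors converges in probability to $x^3$.

It was observed in [1] that $\mathrm{TT}_n/\mathrm{TC}_n\to0$. A short separate argument shows that rankability, unlike normality, has an exponential cost.

**Theorem 3.** $\mathrm{TT}_n=(9/16)^nB_n\,e^{O(\sqrt n\log n)}$. In particular, $\mathrm{TT}_n/\mathrm{NN}_n=(9/16)^{n+o(n)}$.

### Idea of the proof

Avoiding paths between parents is cheap only when few pairs of edges are comparable. In that case the two parents of a reticulation have nearly disjoint ancestries, apart from the popular ancestors. Ancestor counts then add at reticulations, but they must stay below $n$.

This leads to an extremal problem: how close can a probability measure $\sigma$ on $[1,n]$ be to $\sigma*\sigma$? The lower bound builds networks from a nearly optimal $\sigma$. The upper bound combines a coding inequality with a trace inequality for Hankel operators. The decomposition into tree components is standard; see [2, 7].

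## 2. Notation

Throughout, $n$ is large, logarithms are natural, and
$$L=\log n,\qquad \theta=L^{-3},\qquad \eta=L^{-4/3}.$$

Consider a tree-child network with $k$ reticulations. Deleting its reticulation edges leaves $k+1$ trees, its *components*. The top vertex of a component is the root or a reticulation, and all its leaves are leaves of the network. So there are at most $n$ components, and the number $m=2n+k-1$ of tree edges satisfies $n\le m\le 3n$. Every vertex reaches a leaf along tree edges, so the network has no nontrivial automorphism.

For components $u,v$, write $u\preceq v$ if the top of $v$ can be reached from the top of $u$, allowing $u=v$. The *depth* $d(v)$ is $0$ for the root component. Otherwise it is one more than the larger depth of the components containing the parents of the top of $v$.

Two tree edges are *comparable* if they are equal or lie on a common directed path. Let $\chi$ be the proportion of the $m^2$ ordered pairs of tree edges that are comparable.

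A component $u$ is *popular* if the components $v\succeq u$ contain more than $\eta m$ tree edges in total. All these edges are comparable with the top edge of $u$. Hence the set $U$ of popular components satisfies
$$|U|\le \chi m/\eta.\tag{2}$$

## 3. The lower bound

Let $M=\lfloor n/L^{10}\rfloor$. For a probability vector $\sigma=(\sigma_1,\dots,\sigma_M)$, put
$$\nu_a=\sum_{b+c=a}\sigma_b\sigma_c,\qquad H(\sigma)=\sum_{a=2}^M\sqrt{\sigma_a\nu_a}\le 1 .$$

**Proposition 4.** If $\sigma_a\ge n^{-3}$ for all $a$, then
$$\mathrm{NN}_n\ge B_n\big(\tfrac98H(\sigma)^2\big)^n e^{-O(n/L^3)}.$$

*Proof.* Write $H=H(\sigma)$ and $p_a=\sqrt{\sigma_a\nu_a}/H$. Then $p_1=0$, and $p_a\ge n^{-5}$ for $a\geq2$. Choose integers $n_1,\dots,n_M$ with
$$\sum_a n_a=n,\qquad n_a\ge\frac{n}{aL^5},\qquad \sum_a|n_a-np_a|=O(n/L^4).\tag{3}$$
To do so, start from the numbers $\lceil n/(aL^5)\rceil$, whose sum is $O(n/L^4)$, and distribute the remainder in proportion to $p_a$, with rounding.

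*Construction.* Partition the labels into classes $V_1,\dots,V_M$ of sizes $n_1,\dots,n_M$. For $a=2,\dots,M$ in turn, give each $v\in V_a$ an ordered pair of parent labels in some $V_b\times V_c$ with $b+c=a$. We require the two parents to be *unrelated*: they are distinct, and neither is an ancestor of the other under the parent relation defined so far.

Take a fixed binary tree with leaf set $V_1$. For each other label $v$, take a new reticulation with an edge to the leaf $v$. Call the edge entering leaf $v$ the *stem* of $v$. Join the reticulation of $v$ to a new subdivision vertex on the stem of each of its two parents. If $u$ is used $d_u$ times as a parent, the subdivision vertices on its stem can be ordered in $d_u!$ ways.

The result is a tree-child network. It is normal, because a directed path from the stem of $u$ meets only the stems of $u$ and its descendants. The network determines $V_1$, the unordered parent pairs, and hence all the classes. So it arises at most $2^n$ times.

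*Counting.* Fix the partition, and let $W_u$ be independent exponential variables of mean 1. Since $\mathbb E W_u^d=d!$, the number of constructions is
$$\mathbb E\sum_{\text{parent choices}}\ \prod_{v\notin V_1}W_{u(v)}W_{u'(v)},\tag{4}$$
where $(u(v),u'(v))$ is the parent pair of $v$.

Let $S_a=\sum_{u\in V_a}W_u$. Let $\mathcal D$ be the event that $W_u\le 3LS_a/n_a$ for all $a$ and all $u\in V_a$. The ratios $W_u/S_a$ are independent of the sums, and $\mathbb P(W_u/S_a>x)=(1-x)^{n_a-1}$. As $n_a\ge L^5$, a union bound gives $\mathbb P(\mathcal D)\ge1/2$.

By induction on $c$, a label in $V_c$ has at most $c/b$ ancestors in $V_b$, counting itself. On $\mathcal D$, their total weight is at most
$$\frac Mb\cdot\frac{3LS_b}{n_b}\le 3L^{-4}S_b .$$
So, whatever the earlier choices, the admissible parent pairs for a label in $V_a$ have total weight at least $(1-3L^{-4})\sum_{b+c=a}S_bS_c$.

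Restrict (4) further to the independent events $S_a\ge3n\sigma_a$. The probability of such an event is at least
$$\mathbb P\big(\mathrm{Poisson}(3n\sigma_a)=n_a-1\big)\ge \frac{e^{-3n\sigma_a}(3n\sigma_a)^{n_a}}{3n\cdot n_a!}.$$
Summing over partitions gives
$$\mathrm{NN}_n\ge e^{-O(n/L^3)}\,\frac{n!\,e^{-3n}}{2^n}\prod_{a\ge1}\frac{(3n\sigma_a)^{n_a}}{n_a!^2}\prod_{a\ge2}(9n^2\nu_a)^{n_a}.$$
Apply Stirling's formula. Its errors total $e^{O(ML)}$, and class 1 contributes $e^{O(n_1L)}$ with $n_1=O(n/L^4)$. Therefore
$$\mathrm{NN}_n\ge e^{-O(n/L^3)}\Big(\frac{27n^2H^2}{2e^2}\Big)^n\prod_{a\ge2}\Big(\frac{np_a}{n_a}\Big)^{2n_a}.$$
For $x\ge y>0$ we have $x\log(x/y)\le(x-y)(1+\log(x/y))$. By (3), the last product is thus at least $e^{-O(n/L^3)}$. Finally, $27/2=12\cdot 9/8$. ∎

**Lemma 5.** For each $\varepsilon>0$ and all large $n$, there is a vector $\sigma$ with all $\sigma_a\ge n^{-3}$ and
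$$H(\sigma)\ge\frac{2\sqrt2}{3}\Big(1-\frac{\pi^2/4+\varepsilon}{L^2}\Big).$$

*Proof.* Fix an integer $j\ge1$, on which implied constants may depend. Put
$$\psi(u)=\tfrac{2(j+2)}{j}\,u(1-u^j),\qquad \Psi(u)=\int_0^u\psi .$$
Then $\Psi(1)=1$, and on $[0,1]$ we have $\psi\le6u$ and $\Psi\ge u^2$. Set
$$\Lambda=\log(M+1)\sim L,\qquad u_a=\frac{\log a}{\Lambda},\qquad \sigma_a=\Psi(u_{a+1})-\Psi(u_a).$$
Each $\sigma_a$ is at least a constant times $(M\Lambda)^{-2}$, hence at least $n^{-3}$. Also
$$a\Lambda\sigma_a=\psi(u_a)+O(1/a).\tag{5}$$

Consider $a$ with $u:=u_a\ge\Lambda^{-3/4}$. Then $(\log a)/a$ is smaller than any fixed power of $1/\Lambda$. By symmetry and (5),
$$a\Lambda\nu_a=2\sum_{b<a}\sigma_b\,(a-b)\Lambda\sigma_{a-b}
=2\sum_{b<a}\sigma_b\,\psi\Big(u+\frac{\log(1-b/a)}{\Lambda}\Big)+O\Big(\frac{\log a}{a}\Big).$$
We have $\sum_{b<a}\sigma_b=\Psi(u)$ and $b\Lambda\sigma_b=\psi(u)+O(\Lambda^{-1}\log(a/b)+1/b)$. Since $\int_0^1\log(1-y)\,dy/y=-\pi^2/6$, comparison with integrals gives
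$$\sum_{b<a}\sigma_b\log(1-b/a)=-\frac{\pi^2\psi(u)}{6\Lambda}+O(\Lambda^{-2}),\qquad
\sum_{b<a}\sigma_b\log^2(1-b/a)=O(\Lambda^{-1}).$$
Taylor's formula now yields
$$a\Lambda\nu_a=\psi(u)r(u)+O(\Lambda^{-3}),\qquad\text{where } r=2\Psi-\frac{\pi^2\psi'}{3\Lambda^2}\asymp u^2 .$$

Both $a\Lambda\sigma_a$ and $a\Lambda\nu_a/r(u)$ equal $\psi(u)+O(\Lambda^{-3}u^{-2})$, and so does their geometric mean. Multiplying by $\sqrt r$ and expanding, we get
$$a\Lambda\sqrt{\sigma_a\nu_a}=\psi\sqrt{2\Psi}-\frac{\pi^2}{6\Lambda^2}\frac{\psi\psi'}{\sqrt{2\Psi}}+O(\Lambda^{-9/4}).$$
Summing with weights $1/(a\Lambda)$ gives a Riemann sum for a smooth function of $u$. The omitted range $u<\Lambda^{-3/4}$ contributes $O(\Lambda^{-9/4})$ to its integral. Hence
$$H(\sigma)\ge\frac{2\sqrt2}{3}-\frac{\pi^2}{6\sqrt2\,\Lambda^2}\int_0^1\frac{\psi\psi'}{\sqrt\Psi}\,du-O(\Lambda^{-9/4}).$$
The function $\psi^2/\sqrt\Psi$ vanishes at both endpoints, so integration by parts turns the integral into $\frac14\int_0^1\psi^3\Psi^{-3/2}du$. This tends to $2$ as $j\to\infty$, by dominated convergence. Take $j$ large. ∎

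Proposition 4 and Lemma 5 prove the lower bound in Theorem 1.

## 4. The upper bound

### 4.1 Markings and a coding inequality

A *marking* of a normal network consists of a set $X$ of marked components and one of two rules. Under Rule I the *counted* components are those outside $X$. Under Rule II they are those in $X$. Let $A(v)$ be the set of counted components $u\preceq v$.

Order $\mathbb T=\{0,1,2,\dots\}^2$ lexicographically. Components and pairs of components receive *types* in $\mathbb T$ as follows:
$$\begin{aligned}
\text{Rule I:}&\quad \tau(v)=(|A(v)|,\,0), & \tau(v,v')&=(|A(v)\cup A(v')|+1,\ 0);\\
\text{Rule II:}&\quad \tau(v)=(|A(v)|,\,d(v)), & \tau(v,v')&=(|A(v)\cup A(v')|,\ 1+\max\{d(v),d(v')\}).
\end{aligned}$$
Thus $\tau(v,v')$ is the type that a new unmarked component attached to $v$ and $v'$ would have. Under both rules,
$$\tau(v,v')>\max\{\tau(v),\tau(v')\}.\tag{6}$$

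Tree edges and leaves inherit $A$ and $\tau$ from their components. For a function $\lambda$ on $\mathbb T$ and tree edges $f,f'$, abbreviate $\lambda(f)=\lambda(\tau(f))$ and $\lambda(f,f')=\lambda(\tau(f,f'))$. Define
$$\mathcal E(\lambda)=\frac2m\sum_f\lambda(f)+\frac1{m^2}\sum_{(f,f')\text{ incomparable}}\frac1{\lambda(f,f')},$$
where the second sum is over ordered pairs and $1/0=\infty$.

The function $\beta$ in the next lemma is needed only for Theorem 2.

**Lemma 6.** Fix $m$, a rule, and functions $\lambda:\mathbb T\to[\theta,2]$ and $\beta:\mathbb T\to[-1,1]$. For a marked network, put
$$Y=\sum_{\text{leaves }i}\beta(i)-\frac{3n}{2m}\sum_f(e^{\beta(f)}-1)\lambda(f).$$
Summing over marked normal networks with $n$ leaves and $m$ tree edges, we have
$$\sum_{(N,X)}\theta^{2|X|}\exp\Big(\frac{3n}4\Big(\frac83-\mathcal E(\lambda)\Big)+Y\Big)\le B_ne^{O(\theta n)},$$
with an absolute implied constant.

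*Proof.* We define a random marked network with lengths on its tree edges, and bound from below the probability of each outcome. Define functions $\delta,h$ on $\mathbb T$ and a constant $z$ by
$$\delta=\frac{3n}{2m}e^\beta\lambda,\qquad h=\frac{3n}{2m^2\lambda},\qquad z=\frac{9n^2}{4m^3}.$$
Then $\delta h=ze^\beta$, and $h=O(1/(\theta n))$ is smaller than both $\delta$ and $1$.

A component of type $\tau$ grows from one lineage as a birth–death tree. Each lineage splits at rate $h(\tau)$ and ends in a leaf at rate $\delta(\tau)$. This tree is almost surely finite. Generation 0 is the root component, which is marked with probability $1/2$.

Given generations $0,\dots,i$, consider the unordered pairs of incomparable points on these components with at least one point in generation $i$. Attach the components of generation $i+1$ to such pairs according to two independent Poisson processes. With respect to the product of length measures, unmarked components have intensity $h(\tau)$ and marked ones have intensity $\theta^2h(\tau)$. In each case $\tau$ is the type that the new component would have, which is determined by its mark and the earlier generations. If a generation is empty, stop and label the leaves uniformly at random.

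Fix $(N,X)$, with tree-edge lengths $\ell=(\ell_f)$. Later generations do not change the comparability of existing points, so each incomparable pair of points of $N$ is examined exactly once. The change of variables from branch lengths and attachment positions to $\ell$ has Jacobian 1.

A non-root component with $j$ leaves involves $j$ deaths, $j-1$ splits and one attachment. The product of their rates is $(ze^\beta)^j$, times $\theta^2$ if the component is marked. The root component lacks the attachment factor, which is at most 1. The two possible orders of the daughters at a split can only increase the density. So the density of $(N,X,\ell)$ is at least
$$\frac{z^n\theta^{2|X|}}{2\,n!}\exp\Big(\sum_{\text{leaves }i}\beta(i)-V(\ell)\Big),$$
where
$$V(\ell)=\sum_f(\delta(f)+h(f))\ell_f+\sum_{\{f,f'\}\text{ incomparable}}\big(h(f,f')+\theta^2\sup h\big)\ell_f\ell_{f'} .$$

The polynomial $V$ is multilinear. Jensen's inequality, with independent exponential $\ell_f$ of mean 1, gives
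$$\int_{(0,\infty)^m}e^{-V(\ell)}d\ell=\mathbb E\,e^{\sum_f\ell_f-V(\ell)}\ge e^{m-V(1,\dots,1)}.$$
Hence $(N,X)$ has probability at least
$$\frac{z^ne^m}{n!}\,\theta^{2|X|}\exp\Big(Y-\frac{3n}4\mathcal E(\lambda)-O(\theta n)\Big).$$
The function $e^mm^{-3n}$ is smallest at $m=3n$, so $z^ne^m/n!\ge e^{2n-O(L)}/B_n$. The lemma follows because the probabilities sum to at most 1. ∎

Define the *deficit* of a marked network by
$$\Delta=\sup_G\Big(\frac83-\mathcal E(\sqrt G)\Big),$$
where $G$ ranges over nondecreasing functions $\mathbb T\to[0,1]$.

**Corollary 7.** The number of normal networks with $n$ leaves that admit a marking with $|X|\le x$ and $\Delta\ge y$ is at most
$$B_n\exp\big(-\tfrac34yn+6x\log L+O(n/L^3)\big).$$

*Proof.* Choose $G$ within $\theta$ of the supremum, and let $\lambda$ be $\sqrt G$ rounded up to a positive multiple of $\theta$. Rounding increases $\mathcal E$ by at most $2\theta$. Only the values of $\lambda$ on $\{0,\dots,n+1\}^2$ matter, and by monotonicity there are $e^{O(L/\theta)}=e^{O(L^4)}$ possibilities for them. Apply Lemma 6 with $\beta=0$, and sum over these possibilities, over $m$, and over the two rules. ∎

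### 4.2 A trace inequality

For a finite measure $\mu$ on $(0,\infty)$, put
$$T_2=\int\frac{ab}{(a+b)^2}\,d\mu^{\otimes2},\qquad T_3=\int\frac{abc}{(a+b)(b+c)(c+a)}\,d\mu^{\otimes3}.$$

**Lemma 8.** Let $\mu$ have mass $w\le1$ and support in an interval $[a_*,a_*e^{\rho}]$. Then $T_2\le\sqrt{T_3}$, and
$$T_3\ge\Big(\frac{\pi^2}4-o(1)\Big)\frac{w^3}{(\rho+2\log L)^2},$$
where the $o(1)$ depends only on $n$.

*Proof.* For real $x$, let $v_x(y)=e^{x/2}\exp(-e^xy)\in L^2(0,\infty)$. Then
$$\langle v_x,v_{x'}\rangle=\kappa(x-x'),\qquad \kappa(x)=\frac1{2\cosh(x/2)}.$$
The positive operator $K=\int v_{\log a}\otimes v_{\log a}\,d\mu(a)$ satisfies $\operatorname{tr}K=w/2$, $\operatorname{tr}K^2=T_2$ and $\operatorname{tr}K^3=T_3$. Cauchy–Schwarz on its eigenvalues gives $T_2^2\le T_3$.

The Fourier transform of $\kappa$ is $\pi/\cosh(\pi\xi)$. Hence
$$\iint_{\mathbb R^2}\kappa(x)\kappa(x-y)\kappa(y)\,dx\,dy=\frac1{2\pi}\int_{\mathbb R}\frac{\pi^3\,d\xi}{\cosh^3\pi\xi}=\frac{\pi^2}4 .$$
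Restricting the double integral to $[-\log L,\log L]^2$ changes it by $o(1)$.

By scaling, assume $a_*=1$. Let $K_0=\int_{-\log L}^{\rho+\log L}v_x\otimes v_x\,dx$. Since $\kappa>0$,
$$\operatorname{tr}(KK_0^2)\ge\Big(\frac{\pi^2}4-o(1)\Big)w,\qquad \operatorname{tr}K_0^3\le\frac{\pi^2}4(\rho+2\log L).$$
Hölder's inequality for Schatten norms [11] gives $(\operatorname{tr}KK_0^2)^3\le(\operatorname{tr}K^3)(\operatorname{tr}K_0^3)^2$, which completes the proof. ∎

### 4.3 Lower bounds on the deficit

List the tree edges of a marked network in nondecreasing order of type. For $q\in(0,1]$, let $f_q$ be the edge in position $\lceil qm\rceil$, and put
$$a_q=|A(f_q)|,\qquad a_{pq}=|A(f_p)\cup A(f_q)|.$$
The *mass* of a type is the proportion of tree edges that have it. Let $\omega$ be the largest mass of a type, and let $F(\tau)$ be the total mass of the types strictly below $\tau$. By (6),
$$F(f_q)\le q,\qquad F(f_p,f_q)\ge\max\{p,q\}.\tag{7}$$

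**Lemma 9.** $\Delta\ge\frac83-\mathcal E(\sqrt F)\ge\chi+\omega^2/2$.

*Proof.* Since $\sqrt q-\sqrt{F(f_q)}\ge(q-F(f_q))/2$, the first term of $\mathcal E(\sqrt F)$ is at most $\frac43-\omega^2/2$. If the second term were summed over all pairs, it would be at most $\iint\max\{p,q\}^{-1/2}dp\,dq=\frac43$. Omitting the comparable pairs removes at least $\chi$. ∎

The next estimate supplies the sharp constant.

**Proposition 10.** Fix $0<q_0<\dots<q_r\le1$. Uniformly over marked networks in which no counted component is popular and $a_{q_0}\ge1$,
$$\Delta\ge\Big(\frac{2\pi^2}3-o(1)\Big)\sum_{i=1}^r\frac{(\sqrt{q_i}-\sqrt{q_{i-1}})^3}{\big(\log(a_{q_i}/a_{q_{i-1}})+\log^2L\big)^2}.$$

*Proof.* The right side is $O(1/\log^4L)$. By Lemma 9, we may therefore assume $\omega\le1/\log L$.

*Step 1: the test function.* Fix a large integer $J$, and cut each $(q_{i-1},q_i]$ into $J$ equal pieces. For each piece, take the types whose edges lie entirely within it. Call the smallest interval of $\mathbb T$ containing these types a *block*. The blocks are disjoint. The edges of a block occupy an interval $(s,t]$ whose endpoints are within $o(1)$ of those of its piece.

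Let $G=F$ outside the blocks. For a type with first coordinate $a$ in the block occupying $(s,t]$, let $G$ take the value
$$g(a)=s+\int_s^t\frac{a}{a+a_p}\,dp\ \in[s,t].$$
Each $g$ is increasing and concave, and $G$ is nondecreasing on $\mathbb T$. We have
$$\mathcal E(\sqrt G)\le\int_0^1C(q)\,dq,\qquad C(q)=2G(f_q)^{1/2}+2\int_0^qG(f_p,f_q)^{-1/2}dp .$$
If the type of $f_q$ is outside the blocks, then $G(f_q)\le q\le G(f_p,f_q)$, so $C(q)\le4\sqrt q$. Since $\int_0^14\sqrt q\,dq=8/3$,
$$\Delta\ge\sum_{\text{blocks}}\int_s^t\big(4\sqrt q-C(q)\big)\,dq.\tag{8}$$

*Step 2: one block.* Write $w=t-s$ and $g_q=g(a_q)$. Let $\mu$ be the image of Lebesgue measure on $(s,t]$ under $q\mapsto a_q$, and define $T_2,T_3$ from $\mu$.

For $q\in(s,t]$ and $p\le q$, the type of $(f_p,f_q)$ lies in the block or above it. In both cases $G(f_p,f_q)\ge g(a_{pq})\ge g_q$. Moreover,
$$2g_q^{1/2}+2qg_q^{-1/2}-4\sqrt q=\frac{2(g_q-q)^2}{\sqrt{g_q}\,(\sqrt{g_q}+\sqrt q)^2}\le\frac{(g_q-q)^2}{2s^{3/2}},$$
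and $x^{-1/2}-y^{-1/2}\ge(y-x)/(2t^{3/2})$ for $0<x\le y\le t$. Therefore
$$4\sqrt q-C(q)\ge\frac1{t^{3/2}}\int_s^q\big(g(a_{pq})-g_q\big)dp-\frac{(g_q-q)^2}{2s^{3/2}}.\tag{9}$$

No counted component is popular, so $\int_0^1|A(f_p)\cap A(f_q)|\,dp\le\eta a_q$. By concavity,
$$\int_s^t\!\!\int_s^q\big(g(a_p+a_q)-g(a_{pq})\big)dp\,dq\le\eta\int_s^ta_qg'(a_q)\,dq=\eta T_2 .$$
Define
$$P=2\int_s^t\!\!\int_s^q\big(g(a_p+a_q)-g_q\big)dp\,dq,\qquad Q=\int_s^t(g_q-q)^2dq .$$
Integrating (9), we see that the block contributes to (8) at least
$$\frac{1}{2t^{3/2}}\Big(P-(t/s)^{3/2}Q-2\eta T_2\Big).\tag{10}$$

*Step 3: an identity.* We claim that
$$P-Q=\tfrac23T_3,\qquad Q\le\tfrac43T_3.\tag{11}$$
Expanding $P$ and $Q$ in terms of $g_q-s$ and $q-s$, the cross terms cancel, leaving
$$P-Q=\int\Big(\frac{a+b}{a+b+c}-\frac{a^2}{(a+b)(a+c)}-\frac13\Big)d\mu^{\otimes3}.$$
Average the integrand over cyclic permutations of $a,b,c$. The first fraction becomes $2/3$, and the second becomes
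$$\frac13-\frac23\cdot\frac{abc}{(a+b)(b+c)(c+a)}.$$
This proves the equality in (11). For $a\ge b$,
$$\frac{a+b}{a+b+c}-\frac a{a+c}=\frac{bc}{(a+b+c)(a+c)}\le\frac{2abc}{(a+b)(b+c)(c+a)} .$$
Thus $P\le2T_3$, which gives the inequality in (11).

*Step 4: summation.* Let $\rho\le L$ be the logarithm of the ratio of the largest to the smallest $a_q$ in the block. Since $w$ is bounded away from zero, Lemma 8 shows that $T_3$ is at least a constant times $L^{-2}$. Hence $\eta T_2\le\eta\sqrt{T_3}=o(T_3)$. Also $t/s=1+O(1/J)$. By (10), (11) and Lemma 8, the block contributes at least
$$\big(1-O(1/J)-o(1)\big)\,\frac{\pi^2}{12}\,\frac{(w/\sqrt t)^3}{(\rho+2\log L)^2}.$$

Over the $J$ blocks within $(q_{i-1},q_i]$,
$$\sum \frac w{\sqrt t}=2(\sqrt{q_i}-\sqrt{q_{i-1}})+O(1/J)+o(1),\qquad
\sum(\rho+2\log L)\le\log\frac{a_{q_i}}{a_{q_{i-1}}}+\log^2L .$$
Apply Hölder's inequality in the form $\sum x_j^3/y_j^2\ge(\sum x_j)^3/(\sum y_j)^2$. Then let $n\to\infty$, and finally $J\to\infty$. ∎

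### 4.4 Proof of the upper bound in Theorem 1

Fix $\varepsilon\in(0,1)$. We discard two families of normal networks, each of size at most $B_ne^{-10n/L^2}$ for large $n$, and then count the rest.

**First family: $\chi\ge L^{-5/3}$.** Take $X=\varnothing$ and either rule. By Lemma 9 and Corollary 7, this family has at most $B_n\exp(-\frac34nL^{-5/3}+O(n/L^3))$ members. By (2), every other network satisfies
$$|U|\le3nL^{-1/3}.\tag{12}$$

**Second family: small ancestries.** Mark each remaining network by $X=U$, with Rule I. The counted components are then exactly the non-popular ones. From now on, $A$ and $a_q$ refer to this marking. The second family consists of the networks with $a_\varepsilon\le L^5$.

If $a_{\varepsilon/2}=0$, the type $(0,0)$ has mass at least $\varepsilon/2$, and Lemma 9 gives $\Delta\ge\varepsilon^2/8$. Otherwise, apply Proposition 10 with $(q_0,q_1)=(\varepsilon/2,\varepsilon)$. In both cases $\Delta\ge c_\varepsilon/\log^4L$ for some $c_\varepsilon>0$. By Corollary 7 and (12), this family has at most
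$$B_n\exp\Big(-\frac{3c_\varepsilon n}{4\log^4L}+O\Big(\frac{n\log L}{L^{1/3}}\Big)\Big)$$
members.

**The remaining networks.** These have $a_\varepsilon>L^5$. Marking $U$ would be too expensive at the scale $n/L^2$, so we mark a sparse sample of its complement.

Include each non-popular component in a set $R$ independently with probability $L^{-3}$. By Markov's inequality, $|R|\le2n/L^3$ with probability at least $1/2$. By Chernoff's bound, a component $v$ with $|A(v)|\ge L^5$ satisfies
$$|A(v)\cap R|\ge\frac{|A(v)|}{2L^3}$$
except with probability at most $e^{-L^2/8}$. There are at most $n$ components, so some $R$ has all these properties.

Mark the network by $X=R$, with Rule II. No counted component is popular. The quantiles $a'_q$ of this marking satisfy
$$1\le\frac{a_q}{2L^3}\le a'_q\le a_q\le n\qquad(\varepsilon\le q\le1).\tag{13}$$
Proposition 10 with $(q_0,q_1)=(\varepsilon,1)$ gives
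$$\Delta\ge\Big(\frac{2\pi^2}3-o(1)\Big)\frac{(1-\sqrt\varepsilon)^3}{L^2}.$$
Since $|R|\log L=o(n/L^2)$, Corollary 7 bounds the number of remaining networks by
$$B_n\exp\Big(-\Big(\frac{\pi^2}2(1-\sqrt\varepsilon)^3-o(1)\Big)\frac n{L^2}\Big).$$
Letting $\varepsilon\to0$ completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

By Theorem 1, any family of at most $B_ne^{-cn/L^2}$ normal networks, with fixed $c>\pi^2/2$, has probability $o(1)$. This applies to both families discarded in Section 4.4. In particular, (12) gives the first assertion.

Under Rule I with $X=U$, the first coordinate of the type of a leaf is the number of its non-popular reticulation ancestors. We first find the distribution of this quantity over tree edges, and then pass to leaves.

**Tree edges.** We claim that, for fixed $q\in(0,1)$,
$$\frac{\log a_q}{L}\to\sqrt q\quad\text{in probability}.\tag{14}$$
Fix $\varepsilon<q$. For a network outside the two discarded families, put $y=(\log a_q)/L\in[0,1]$. Apply Proposition 10 to the marking by $R$, with $(q_0,q_1,q_2)=(\varepsilon,q,1)$. By (13),
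$$\Delta\ge\Big(\frac{2\pi^2}{3}-o(1)\Big)\frac{\phi_\varepsilon(y)}{L^2},\qquad
\phi_\varepsilon(y)=\frac{(\sqrt q-\sqrt\varepsilon)^3}{(y+\varepsilon)^2}+\frac{(1-\sqrt q)^3}{(1-y+\varepsilon)^2}.$$
As $\varepsilon\downarrow0$, the function $\phi_\varepsilon$ increases to $\phi_0$, whose minimum is $1$ and is attained only at $y=\sqrt q$. Given $\gamma>0$, compactness lets us choose $\varepsilon$ so that $\min\phi_\varepsilon>1$ on $\{y\in[0,1]:|y-\sqrt q|\ge\gamma\}$. By Corollary 7, the networks with $|y-\sqrt q|\ge\gamma$ have probability $o(1)$. This proves (14).

**Leaves.** Use Rule I with $X=U$, and let $D$ be the set of types with first coordinate at most $n^x$. By (14), outside an event of probability $o(1)$, the set $D$ has mass $x^2+o(1)$ and $\omega=o(1)$.

Let $\lambda$ be $\sqrt F$ rounded up as in Corollary 7. Then $\mathcal E(\lambda)\le\frac83+2\theta$ by Lemma 9, and
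$$\frac3{2m}\sum_{f:\,\tau(f)\in D}\lambda(f)=\frac32\int_0^{x^2}\sqrt q\,dq+o(1)=x^3+o(1).$$

Fix $\gamma\in(0,1)$, and suppose that the proportion $\xi$ of leaves with type in $D$ satisfies $|\xi-x^3|\ge\gamma$. Take $\beta=b\,\mathbf 1_D$, where $b=\pm\gamma/2$ has the sign of $\xi-x^3$. Since $e^b-1\le b+b^2$,
$$Y=n\big(b\xi-(e^b-1)x^3+o(1)\big)\ge n\big(\gamma^2/4-o(1)\big).$$
Sum Lemma 6 over the $e^{O(L^4)}$ choices of $(m,\lambda,b)$, and use (12). This shows that there are at most $B_ne^{-\gamma^2n/4+o(n)}$ such networks, so they have probability $o(1)$. ∎

## 6. Proof of Theorem 3

By [1, Sections 1.3 and 2.2], the temporal tree-child networks are exactly those that can be grown from one lineage by a sequence of events of two kinds. A *branching* replaces one lineage by two. A *hybridization* replaces two lineages by three: their two continuations and the hybrid. We select a canonical order of the events.

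Order the two daughters of each branching, and forget the leaf labels. Keep a *queue*, initially containing the root lineage, and a *pool*, initially empty. Repeatedly remove the first lineage $f$ from the queue and act as follows.

* If $f$ ends in a branching, append its two daughters to the queue.
* If $f$ ends in a hybridization whose other lineage $f'$ is in the pool, remove $f'$ from the pool. Append to the queue the continuation of $f$, the continuation of $f'$, and the hybrid.
* Otherwise, move $f$ to the pool.

When the queue is empty, every event has been processed. Otherwise an earliest unprocessed event would have all its incoming lineages in the pool, which the rules exclude.

Conversely, take any sequence of these moves that ends when the queue first empties, with a choice of pool member at each hybridization. It builds a temporal tree-child network whose exploration is that same sequence.

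The exploration distinguishes all lineages, so there are $n!$ leaf labellings. Hence $\mathrm{TT}_n/n!$ is exactly the total weight of the walks from $(1,0)$ to $(0,n)$ with the following steps, allowed when $q\ge1$:
$$(q,p)\to\begin{cases}(q-1,\,p+1)&\text{with weight }1,\\ (q+1,\,p)&\text{with weight }1/2,\\ (q+2,\,p-1)&\text{with weight }p.\end{cases}$$
Here $q$ and $p$ are the sizes of the queue and the pool. For $n=2,3,4$ this gives $\mathrm{TT}_n=1,6,105$.

Each walk has $n-1$ events, and the $k$-th occurs when $p+q=k$. Let $q_k$ be the queue length just before it. Then
$$q_1=1,\qquad 1\le q_{k+1}\le q_k+2 .\tag{15}$$
The sequences of length $j$ satisfying (15) are the standard encodings of ternary trees with $j$ internal vertices. Their number is
$$t_j=\frac1{2j+1}\binom{3j}{j}=\Theta\big((27/4)^jj^{-3/2}\big).$$

*Upper bound.* A walk is determined by $(q_k)$ and the kinds of its events. The two kinds of $k$-th event have total weight $k-q_k+\frac12\le k$. So $\mathrm{TT}_n\le n!\,(n-1)!\,t_{n-1}$.

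*Lower bound.* Put $j=\lfloor\sqrt n\rfloor$, and choose $k_0\in[4j,5j)$ so that $j$ divides $n-1-k_0$. Let the first $k_0$ events be branchings with $q_k=1$. Let the others be hybridizations, with $(q_k)$ any concatenation of sequences of length $j$ satisfying (15). Then $q_k\le2j$, so each such walk has weight at least
$$2^{-k_0}\prod_{k_0<k<n}(k-2j)=n!\,e^{-O(\sqrt nL)}.$$
There are $t_j^{(n-1-k_0)/j}=(27/4)^ne^{-O(\sqrt nL)}$ of these walks.

Thus $\mathrm{TT}_n=n!^2(27/4)^ne^{O(\sqrt nL)}$. Since $27/4=12\cdot9/16$, Stirling's formula gives the first assertion, and Theorem 1 gives the second. ∎
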